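# Sharp constants for the duality of tangles of set separations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Elbracht, Erde and Teegen proved that, for a pair of dual separation systems, a tangle of order $4k$ on one side induces a tangle of order $k$ on the other. We show that the optimal factor is $5/3$. For arbitrary bipartite graphs, where vertices may have equal neighbourhoods, the optimal factor is $3$. For graphs of maximum degree $o(k)$ it is asymptotically $7/5$. We also show that dualising twice recovers a tangle with no loss of order, where a factor $16$ was known. For regular profiles, and for the passage to tangles of the edge set, we lower the known factors $3$ and $4$ to the optimal value $3/2$.

## 1. Introduction

### Definitions

We use the definitions of [1], written in terms of functions. Let $G$ be a finite simple bipartite graph with classes $X,Y$ and edge set $E$. Write $N(v)$ for the neighbourhood and $d(v)$ for the degree of a vertex $v$. For a function $\varphi$ and a set $S$, write $\varphi(S)=\sum_{s\in S}\varphi(s)$.

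An oriented *separation* of $X$ is a pair $(A,B)$ with $A\cup B=X$. We identify it with the function $f\colon X\to\{0,\frac12,1\}$ that is $1$ on $A\setminus B$, $\frac12$ on $A\cap B$, and $0$ on $B\setminus A$. Its inverse $(B,A)$ is $1-f$, and $A$ is the support of $f$. Join $\vee$ and meet $\wedge$ are the pointwise maximum and minimum. The *order* of $f$ is
$$|f|=\sum_{y\in Y}\mu_y(f),\qquad \mu_y(f)=\min\{f(N(y)),\ d(y)-f(N(y))\}.$$
This is the order function $|A,B|_X$ of [1]. The *shift* $f^\triangleright$ is the separation of $Y$ whose value at $y$ is $1$, $\frac12$ or $0$ according as $f(N(y))$ is greater than, equal to or less than $d(y)/2$. The order $|g|$ and shift $g^\triangleleft$ of a separation $g$ of $Y$ are defined symmetrically.

Let $S_K(X)$ be the set of separations of $X$ of order less than $K$. An *orientation* of it contains exactly one member of each pair $\{f,1-f\}$. An orientation is a *tangle of order $K$* if no three of its members, not necessarily distinct, have supports covering $X$. It is a *regular profile of order $K$* if:

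- **(P1)** no two members $f,f'$, not necessarily distinct, satisfy $f+f'\ge1$;
- **(P2)** it contains no triple $f_1,\ f_2,\ 1-(f_1\vee f_2)$.

Condition (P1) combines consistency and regularity. Every tangle is a regular profile.

For $k\le K$, the *dual of order $k$* of an orientation $\tau$ of $S_K(X)$ is
$$\tau^*_k=\{g\in S_k(Y): g^\triangleleft\in\tau\}.$$
This is the set ${}^\triangleright\tau\cap\vec S_k(Y)$ of [1]. Duals in the other direction are defined symmetrically. All orders are multiples of $\frac12$, and **$k$ always denotes a positive multiple of $\frac12$**.

Call $G$ *reduced* if no two vertices in the same class have equal or complementary neighbourhoods. These are the graphs that represent pairs of dual separation systems in [1, §3.1]. The definitions make sense for all bipartite graphs, and we treat both settings.

### Previous results

Diestel, Elbracht, Erde and Teegen [1] obtained the following results. The numbering is that of the arXiv version.

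- If $\tau$ is a tangle of order $4k$, then $\tau_k^*$ is a tangle (Theorem 4.4).
- If $\tau$ is a tangle of order $16k$, then $(\tau^*_{4k})^*_k\subseteq\tau$ (Theorem 4.5).
- For regular profiles, the corresponding factors are $3$ and $9$ (Theorems 4.18 and 4.19).
- A tangle of order $4k$ on $X$ induces a tangle of order $k$ on $E$ (Theorem 4.14).

I know of no later improvement of these constants, and of no earlier lower bounds for them.

### New results

Let $\Delta$ be the largest degree less than $6k$ of a vertex in $X$, with $\Delta=0$ if there is no such vertex. Thus $\Delta<6k$, and $\Delta$ is at most the maximum degree of $G$.

**Theorem 1.** *Let $\tau$ be a tangle of order $K$ on $X$. Then $\tau_k^*$ is a tangle of order $k$ on $Y$ under each of the following conditions.*

- *(a) $K\ge\frac53k$, and the vertices of $Y$ have distinct neighbourhoods (as they do when $G$ is reduced).*
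- *(b) $K\ge\frac75k+\frac4{15}\Delta$.*
- *(c) $K\ge3k$.*

**Theorem 2.** *Let $\tau$ be a tangle or regular profile of order $K$ on $X$. Then $(\tau_k^*)^*_\ell=\tau\cap S_\ell(X)$ whenever $\ell\le k\le K$.*

**Theorem 3.** *Let $\tau$ be a regular profile of order $K\ge\min\{\frac32k,\ \frac43k+\frac19\Delta\}$ on $X$. Then $\tau^*_k$ is a regular profile.*

**Theorem 4 (sharpness).** *In each of the cases (a)–(c) there are examples with arbitrarily large $k$ in which $\tau$ is a tangle of order $K$ but $\tau_k^*$ is not a tangle.*

- *(a) $G$ is connected and reduced, and $K=\frac53k-\frac52$.*
- *(b) For any fixed integer $q\ge3$: $G$ is connected and reduced, with maximum degree $\Delta=\frac{6k}{5q+1}+O_q(1)$, and $K=\frac75k+\frac4{15}\Delta-O_q(1)$.*
- *(c) $G$ is a star, $\Delta=6k-3$, and $K=3k-\frac32$.*

*In the following case there are examples with arbitrarily large $k$ in which $\tau$ is a regular profile of order $K$ but $\tau_k^*$ is not a regular profile.*

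- *(d) For any fixed integer $q\ge0$: $G$ is connected and reduced, with maximum degree $\Delta=\frac{3k}{3q+2}+O_q(1)$, and $K=\frac43k+\frac19\Delta-O_q(1)$. For $q=0$ this is $K=\frac32k-O(1)$.*

In particular, if a condition $K\ge ak+b\Delta$ suffices for tangles in all bipartite graphs, then $a\ge\frac75$ and $a+6b\ge3$. So Theorem 1(b) is the least linear bound throughout the range $0\le\Delta<6k$. We do not claim that it is attained at every ratio $\Delta/k$. Theorem 9 in Section 7 gives the optimal factor $3/2$ for tangles of the edge set.

As in the proof of [1, Theorem 4.14], we study the set $Z$ left uncovered by the shifts of three separations. There, all of $Z$ is put into the separator of one of them. We distribute $Z$ among all three, which leads to a scheduling problem on three unrelated machines.

## 2. Dualising twice loses nothing

Put $\delta(a,b)=a(1-b)+(1-a)b$. For separations $f$ of $X$ and $g$ of $Y$, define
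$$c(f,g)=\sum_{xy\in E}\delta(f(x),g(y)).$$
The edges at $y\in Y$ contribute
$$c_y(f,g)=(1-g(y))\,f(N(y))+g(y)\,\bigl(d(y)-f(N(y))\bigr).$$
This is at least $\mu_y(f)$, with equality if $g(y)=f^\triangleright(y)$. By this and symmetry,
$$|f|=c(f,f^\triangleright)\le c(f,g),\qquad |g|=c(g^\triangleleft,g)\le c(f,g).\tag{1}$$

In particular, shifting does not increase order, as was shown in [1]. Shifting is also monotone and commutes with inversion. By (P1), a regular profile $\tau$ never contains the self-inverse separation $f\equiv\frac12$. Hence $\tau_k^*$ is an orientation of $S_k(Y)$ whenever $k$ is at most the order of $\tau$.

**Lemma 5.** *Let $\tau$ be a regular profile of order $K$ on $X$. If $c(f,g)<K$, then $f\in\tau$ if and only if $g^\triangleleft\in\tau$.*

*Proof.* First let $h,h'\in S_K(X)$ differ only at a vertex $x$, with $h'(x)=\frac12$. We claim that $h\in\tau$ if and only if $h'\in\tau$. Passing to inverses if necessary, assume $h(x)=0$.

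If $h'\in\tau$, then $h\in\tau$ by (P1). Conversely, suppose $h\in\tau$. Let $e$ be $\frac12$ at $x$ and $0$ elsewhere. Every neighbour of $x$ contributes at least $\frac12$ to $|h'|$, so $|e|=d(x)/2\le|h'|<K$. Now $e\in\tau$ by (P1), and $h'=h\vee e\in\tau$ by (P2). This proves the claim.

The function $c(\cdot,g)$ is a sum of affine functions of single coordinates, and $g^\triangleleft$ minimises each of them. Move from $f$ to $g^\triangleleft$ by changing one coordinate at a time by $\frac12$, always towards its value in $g^\triangleleft$. No step increases $c(\cdot,g)$. By (1), every separation on the way has order less than $K$, so the claim applies to every step. ∎

**Proof of Theorem 2.** Let $|f|<\ell$ and $g=f^\triangleright$. Then $|g|\le c(f,g)=|f|<\ell\le k$. So $f\in(\tau^*_k)^*_\ell$ if and only if $g^\triangleleft\in\tau$. By Lemma 5, this holds if and only if $f\in\tau$. ∎

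We shall also use the following consequence. Let $g\in\tau_k^*$, and let $A$ be the support of $g^\triangleleft$. The function $c(\cdot,g)$ does not depend on the coordinates at which $g^\triangleleft=\frac12$. Hence the indicator function $1_A$ satisfies
$$c(1_A,g)=|g|\qquad\text{and}\qquad 1_A\in\tau.\tag{2}$$

## 3. A scheduling lemma

The next lemma is a version of Graham's list-scheduling bound [3] for unrelated machines. The idea of letting each machine sort the jobs by relative efficiency comes from Davis and Jaffe [2].

**Lemma 6.** *Let $s_1,\dots,s_r$ be nonnegative functions on a finite set $J$, and let $\sigma=\sum_i s_i$. Let $M,T\ge0$. Suppose that $\sigma(z)\le M$ for all $z\in J$, and that*
$$\sigma(J)+(r-1)M\le r^2T.$$
*Then $J$ has a partition into possibly empty sets $J_1,\dots,J_r$ with $s_i(J_i)\le T$ for all $i$.*

*Proof.* Elements with $\sigma(z)=0$ can be placed anywhere, so assume there are none. For $i=1,\dots,r$ in turn, list the unassigned elements in nondecreasing order of $s_i/\sigma$, breaking ties arbitrarily. Let $J_i$ be the longest initial segment with $s_i(J_i)\le T$.

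Suppose some element is never assigned. Let $u_i$ be the first element of the $i$th list outside $J_i$. Put $\lambda_i=s_i(u_r)/\sigma(u_r)$, so that $\sum_i\lambda_i=1$. The element $u_r$ occurs in the $i$th list, no earlier than $u_i$. Therefore
$$T<s_i(J_i)+s_i(u_i)\le\lambda_i\bigl(\sigma(J_i)+\sigma(u_i)\bigr).$$
Thus every $\lambda_i$ is positive, and $\sum_i1/\lambda_i\ge r^2$ by Cauchy–Schwarz. As $u_r$ lies in no $J_i$,
$$r^2T<\sum_i\bigl(\sigma(J_i)+\sigma(u_i)\bigr)\le\sigma(J)+(r-1)M,$$
a contradiction. ∎

## 4. Proof of Theorem 1

Part (c) follows from (b), because $\Delta<6k$.

### 4.1 Reduction to a packing problem

Suppose that the supports of $g_1,g_2,g_3\in\tau^*_k$ cover $Y$. Put $\kappa=k-\frac12$, so that $|g_i|\le\kappa$. Choose a partition $Y=Y_1\cup Y_2\cup Y_3$ with $g_i\ge\frac12$ on $Y_i$. Let $A_i$ be the support of $g_i^\triangleleft$. By (2), $1_{A_i}\in\tau$. Define
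$$Z=X\setminus(A_1\cup A_2\cup A_3),\qquad D=d(Z).$$
For $z\in Z$ put
$$d_i(z)=|N(z)\cap Y_i|,\qquad s_i(z)=d(z)-d_i(z).$$
Then $\sigma=s_1+s_2+s_3=2d$ on $Z$.

Fix $T\ge0$ with $K\ge k+T/2$; its value will be chosen below. For $S\subseteq Z$ let $f_{i,S}=1_{A_i}+\frac12 1_S$. Say that $S$ *fits in bin $i$* if
$$|f_{i,S}|\le\kappa+T/2.$$
In that case $f_{i,S}\in\tau$, since it has order less than $K$ and the supports of $1_{A_i}$ and $1-f_{i,S}$ cover $X$.

A *packing* is a partition of $Z$ into possibly empty sets $Z_1,Z_2,Z_3$ such that $Z_i$ fits in bin $i$. A packing gives three members of $\tau$ whose supports cover $X$, which is a contradiction. It therefore suffices to find a packing.

For $y\in Y_i$ put
$$w(y)=c_y(1_{A_i},g_i)=\begin{cases}d(y)/2&\text{if }g_i(y)=\frac12,\\ |N(y)\setminus A_i|&\text{if }g_i(y)=1.\end{cases}$$
By (2), $w(Y_i)\le\kappa$. Also $w(y)\ge\frac12|N(y)\cap Z|$, so $D\le6\kappa<6k$. In particular, $d(z)\le\Delta$ for all $z\in Z$.

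For $y\notin Y_i$ we use the bound $\mu_y(f_{i,S})\le c_y(1_{A_i},g_i)+\frac12|N(y)\cap S|$. Summing and applying (2) gives
$$|f_{i,S}|\le\kappa+\tfrac12s_i(S)+\sum_{y\in Y_i}\bigl(\mu_y(f_{i,S})-w(y)\bigr).\tag{3}$$

For $y\in Y_i$ we have the two bounds
$$\mu_y(f_{i,S})-w(y)\le0,\tag{4}$$
$$\mu_y(f_{i,S})-w(y)\le w(y)-|N(y)\cap Z|+\tfrac12|N(y)\cap S|.\tag{5}$$
Inequality (4) holds because $\mu_y(f_{i,S})$ is at most both $d(y)/2$ and $|N(y)\setminus A_i|$. If $g_i(y)=1$, the right side of (5) is nonnegative, so (5) follows from (4). If $g_i(y)=\frac12$, then $d(y)=2w(y)$, and (5) follows from
$$\mu_y(f_{i,S})\le f_{i,S}(N(y))\le d(y)-|N(y)\cap Z|+\tfrac12|N(y)\cap S|.$$

Inserting (4) or (5) into (3) gives $|f_{i,S}|\le\kappa+\frac12s_i(S)$ and $|f_{i,S}|\le2\kappa-d_i(Z)+\frac12d(S)$, respectively. So $S$ fits in bin $i$ if either of the following holds:

- **(F1)** $s_i(S)\le T$;
- **(F2)** $d(S)\le T+2d_i(Z)-2k$.

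Suppose that disjoint sets $Z_1,Z_2,Z_3$ fit in their bins. Call an unassigned vertex $z\in Z$ *stuck* if there is no $i$ for which $Z_i\cup\{z\}$ fits in bin $i$. Summing the three failures of (F2) then gives $D+2d(z)>3T+2D-6k$. Hence
$$z\text{ is stuck}\quad\Longrightarrow\quad D<6k-3T+2d(z).\tag{6}$$

### 4.2 Proof of (b)

Take $T=\frac45k+\frac8{15}\Delta$. Then $K\ge k+T/2$, and
$$D_0:=6k-3T+2\Delta=\tfrac92T-2\Delta.$$
If $D\ge D_0$, add the vertices of $Z$ to the bins one at a time. By (6), no vertex is ever stuck, so we obtain a packing.

If $D<D_0$, then $\sigma(Z)+4\Delta=2D+4\Delta<9T$. Lemma 6 with $r=3$ and $M=2\Delta$ gives a packing by (F1). ∎

### 4.3 Proof of (a)

Take $T=\frac43k$. Say that bin $i$ *rejects* a vertex $z\in Z$ if $s_i(z)>T$. If it does not, then $\{z\}$ fits in bin $i$ by (F1). The assumption on neighbourhoods is used only in the following two claims.

**Claim 1.** *Each bin rejects at most one vertex.*

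Let $u,v\in Z$ be distinct, and put $\nu(y)=|N(y)\cap\{u,v\}|\in\{0,1,2\}$. If $N(y)\not\subseteq\{u,v\}$, then
$$w(y)\ge\min\{\nu(y),\tfrac12(\nu(y)+1)\}\ge\tfrac34\nu(y).$$
The remaining vertices $y$ satisfy $w(y)\ge\frac12\nu(y)$. Their neighbourhoods are distinct subsets of $\{u,v\}$, so their values $\nu(y)$ sum to at most $4$. Consequently
$$\tfrac34\bigl(s_i(u)+s_i(v)\bigr)=\tfrac34\,\nu(Y\setminus Y_i)\le w(Y\setminus Y_i)+1\le2\kappa+1=2k.$$
Thus $s_i(u)+s_i(v)\le2T$, which proves the claim.

**Claim 2.** *For every $u\in Z$, the set $\{u\}$ fits in some bin.*

For $y\in Y_i$ write $\mu(y)=\mu_y(f_{i,\{u\}})$. By (3) and (4),
$$\sum_{i=1}^3|f_{i,\{u\}}|\le3\kappa+\sum_{y\in N(u)}\bigl(1+\mu(y)-w(y)\bigr).$$
For $y\in N(u)$, the number $w(y)$ is a positive multiple of $\frac12$. Moreover $\mu(y)\in\frac12+\mathbb Z$ and $\mu(y)\le w(y)$. There are three cases.

- If $w(y)\ge\frac32$, the summand is at most $1\le\frac23w(y)$.
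- If $w(y)=1$, then $\mu(y)=\frac12$, and the summand is $\frac12\le\frac23w(y)$.
- If $w(y)=\frac12$, then $N(y)=\{u\}$. There is at most one such $y$, and its summand is $1=\frac23w(y)+\frac23$.

Since $w(Y)\le3\kappa$, the three orders sum to at most $5\kappa+\frac23\le3(\kappa+T/2)$. This proves the claim.

**Case 1: $D\ge4k$.** Take three vertices of largest degree in $Z$, or all of $Z$ if it has fewer than three. By Claim 2, each of them fits in some bin. By Claim 1, each bin can take at least one of any two of them. So, by Hall's theorem, they can be placed in distinct bins.

Add the other vertices one at a time. Each of them has $d(z)\le D/4$. If one were stuck, (6) would give $D<2k+D/2$, contrary to $D\ge4k$. So we obtain a packing.

**Case 2: $D<4k$.** Now $D<3T$ and $\sigma(Z)<6T$. We may assume that $s_i(Z)>T$ for every $i$, as otherwise $Z$ fits in one bin. We may also assume that some $z$ has $\sigma(z)>\frac32T$, as otherwise Lemma 6 applies with $r=3$ and $M=\frac32T$.

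By Claim 1, at most one vertex is rejected by two or more bins. Let $u$ be that vertex if it exists. Otherwise let $u$ be any vertex with $\sigma(u)>\frac32T$. Put $R=Z\setminus\{u\}$. Every vertex of $R$ is rejected by at most one bin.

We claim that for some $i$,
$$\{u\}\text{ fits in bin }i\qquad\text{and}\qquad\sigma(R)-s_i(R)\le3T.\tag{7}$$

- *No bin rejects $u$.* Then $\sigma(R)<\frac92T$. Choose $i$ with $s_i(R)\ge\sigma(R)/3$.
- *Exactly one bin rejects $u$.* Then $d(u)>T$, so $d(R)<2T$. One of the other two bins $i$ has $d_i(R)\le d(R)/2$. For it, $\sigma(R)-s_i(R)=d(R)+d_i(R)<3T$.
- *Exactly two bins reject $u$.* Let these be $j$ and $l$, and let $i$ be the third. Then $\sigma(R)-s_i(R)=\sigma(Z)-s_i(Z)-s_j(u)-s_l(u)<3T$.
- *All three bins reject $u$.* Then $\sigma(R)<3T$. Choose $i$ by Claim 2.

This proves (7). Renumber so that $i=1$, and put $u$ in bin 1. It remains to pack $R$ into bins 2 and 3, given that $s_2(R)+s_3(R)\le3T$.

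If $s_2(v)+s_3(v)\le T$ for all $v\in R$, apply Lemma 6 with $r=2$ and $M=T$. Otherwise choose $v\in R$ with $s_2(v)+s_3(v)>T$, and let $R'=R\setminus\{v\}$. Then $s_2(R')+s_3(R')<2T$, so by symmetry we may assume $s_3(R')\le T$.

- If $s_2(v)\le T$, put $v$ in bin 2 and $R'$ in bin 3.
- If $s_2(v)>T$ and $s_2(R')\le T$, put $R'$ in bin 2 and $v$ in bin 3. This is possible because at most one bin rejects $v$.
- If $s_2(v)>T$ and $s_2(R')>T$, then $s_3(R)<T$. Put all of $R$ in bin 3.

In every case we have a packing. ∎

## 5. Regular profiles

The order function is submodular [1, Lemma 4.1]:
$$|f\vee f'|+|f\wedge f'|\le|f|+|f'|.$$
This also follows directly from the fact that each $\mu_y(f)$ is a concave function of $f(N(y))$. We need the following standard uncrossing argument.

**Lemma 7.** *A regular profile contains no $f_1,f_2,f_3$ with $1-f_3\le f_1\vee f_2$.*

*Proof.* Choose such a triple with $\sum_if_i(X)$ minimum. Suppose $f_1\not\le1-f_3$. Then
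$$f_1'=f_1\wedge(1-f_3)\qquad\text{and}\qquad f_3'=f_3\wedge(1-f_1)$$
lie strictly below $f_1$ and $f_3$, respectively. By submodularity and invariance of order under inversion, $|f_1'|+|f_3'|\le|f_1|+|f_3|$. So the profile orients one of them, say $f_j'$, and contains it by (P1). Replacing $f_j$ by $f_j'$ preserves the inequality $1-f_3\le f_1\vee f_2$, contradicting minimality.

Hence $f_1\le1-f_3$, and likewise $f_2\le1-f_3$. Then $1-f_3=f_1\vee f_2$, contrary to (P2). ∎

**Proof of Theorem 3.** A violation of (P1) or (P2) in $\tau_k^*$ gives $g_1,g_2,g_3\in\tau^*_k$ with $g_1+g_2+g_3\ge1$. Define $A_i$, $Z$ and $D$ as in Section 4.1. For $z\in Z$ put $\gamma_i(z)=g_i(N(z))$. Then
$$\gamma_i(z)<d(z)/2,\qquad \sum_i\gamma_i(z)\ge d(z),\qquad\gamma_i(Z)\le|g_i|<k.$$
In particular $D<3k$, and $d(z)\le\Delta$ for all $z\in Z$.

Give each $z\in Z$ two tokens. A token of $z$ has size $d(z)/2-\gamma_i(z)>0$ in bin $i$. Given a distribution of the tokens among three bins, let $f_i$ agree with $1_{A_i}$ outside $Z$. For $z\in Z$, let $f_i(z)$ be half the number of tokens of $z$ in bin $i$.

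The edges at $z$ contribute $\gamma_i(z)+f_i(z)(d(z)-2\gamma_i(z))$ to $c(f_i,g_i)$. So $c(f_i,g_i)$ equals $|g_i|$ plus the *load* of bin $i$, the total size of its tokens. If every load is at most $K-k$, then $f_1,f_2,f_3\in\tau$ by Lemma 5.

Call $z$ *split* if its two tokens lie in different bins. If one bin, say bin 3, contains a token of every split vertex, then $1-f_3\le f_1\vee f_2$. Indeed, both sides equal $\frac12$ at split vertices, and at every other vertex of $X$ some $f_i$ equals $1$. By Lemma 7, it therefore suffices to find a distribution with such a bin and with all loads at most $K-k$.

*Suppose $K\ge\frac32k$.* Number the bins so that $\gamma_1(Z)\le\gamma_2(Z)\le\gamma_3(Z)$. Put one token of every vertex in bin 2 and the other in bin 3. Both loads are at most
$$\tfrac12D-\gamma_2(Z)\le\tfrac12\bigl(\gamma_1(Z)-\gamma_2(Z)+\gamma_3(Z)\bigr)<\tfrac12k.$$

*Suppose $K\ge\frac43k+\frac19\Delta$.* The three sizes of a token of $z$ sum to at most $d(z)/2$. Apply Lemma 6 to the tokens, with $r=3$, $M=\Delta/2$ and $T=(3k+\Delta)/9$. In its proof, break ties so that two unassigned tokens of the same vertex are always consecutive.

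Each of the first two steps then separates at most one new pair of tokens, and the third step takes all remaining tokens. So at most two vertices are split. Any two 2-subsets of $\{1,2,3\}$ meet, so some bin contains a token of every split vertex. ∎

## 6. Proof of Theorem 4

### The star: part (c)

Let $X=\{z\}$, and let $Y$ consist of $3t$ neighbours of $z$. The zero function alone forms a tangle $\tau$ of order $K=3t/2$ on $X$.

Split $Y$ into three sets $Y_i$ of size $t$. The separations $\frac12 1_{Y_i}$ have order $t/2$ and shift $0$, and their supports cover $Y$. So $\tau^*_k$ is not a tangle for $k=(t+1)/2$. Here $K=3k-\frac32$ and $\Delta=3t=6k-3$.

### A family of reduced graphs

Fix integers $n,m\ge1$, and let $t$ be large. The graph $G(n,m,t)$ has classes
$$X=Z\cup A_1\cup A_2\cup A_3,\qquad Y=U\cup\bigcup_{i=1}^3(L_i\cup W_i),$$
where $|Z|=|U|=n$ and $|A_i|=|L_i|=|W_i|=t$. Its edges are:

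- a perfect matching between $Z$ and $U$;
- all edges between $Z$ and $W_1\cup W_2\cup W_3$;
- all edges between $A_i$ and $L_i$ except a perfect matching;
- with $A_i$ and $W_i$ indexed by $\mathbb Z_t$, the edges from vertex $p$ of $W_i$ to vertices $p+1,\dots,p+m$ of $A_i$.

For large $t$ the graph is connected, has maximum degree $3t+1$, and has pairwise distinct neighbourhoods. Any two neighbourhoods from the same class together miss some $A_i$ or some $L_i$, so they are not complementary. Thus the graph is reduced.

Call $A_i$ *heavy* for a separation $f$ of $X$ if $f(A_i)>5t/6$, and *light* if $f(A_i)<t/6$. The *type* of $f$ is $(j,\zeta)$, where $j$ is the number of heavy sets and $\zeta=f(Z)$. Put
$$\psi_j(\zeta)=j\min\{m+\zeta,\ n-\zeta\}+(3-j)\min\{\zeta,\ n+m-\zeta\}.$$

**Lemma 8.** *Fix $C>0$, and let $t$ be large in terms of $n,m,C$. If $|f|<Ct$, then every $A_i$ is heavy or light for $f$, and $|f|\ge t\,\psi_j(\zeta)$, where $(j,\zeta)$ is the type of $f$.*

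*Proof.* Let $\eta_i=\min\{f(A_i),t-f(A_i)\}$. Every $y\in L_i$ has $\mu_y(f)\ge\eta_i-1$, so $\eta_i<C+1<t/6$. Thus $A_i$ is heavy or light.

It follows that the minimum defining $\mu_y(f)$ is attained on the same side for all $y\in L_i$. So $L_i$ contributes exactly $(t-1)\eta_i$ to $|f|$. Round $f$ on $A_i$ to the constant $1$ if $A_i$ is heavy, and to $0$ if it is light. This removes the contribution of $L_i$, and increases that of $W_i$ by at most $m\eta_i$. Hence it does not increase the order.

After all three roundings, $W_1\cup W_2\cup W_3$ contributes exactly $t\psi_j(\zeta)$. ∎

For separations of order less than $Ct$ we obtain two facts. First, inversion changes the type $(j,\zeta)$ into $(3-j,n-\zeta)$. Second, a support contains fewer than $t/3$ vertices of a light set, and therefore:

$(\ast)$ *If the supports of three such separations cover $X$, then each $A_i$ is heavy for at least one of them.*

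For parts (a) and (b) we use the separations
$$g_i=1_{L_i}+\tfrac12 1_{W_i\cup U}\qquad(i=1,2,3).$$
Their supports cover $Y$. Their shifts are the separations $1_{A_i}$, of type $(1,0)$. Their order is $c(1_{A_i},g_i)=\frac12((n+m)t+n)$. Put
$$k=\tfrac12\bigl((n+m)t+n+1\bigr).$$
It suffices to find a tangle $\tau$ of the stated order $K\ge k$ that contains all separations of type $(1,0)$ in $S_K(X)$. Then $g_1,g_2,g_3\in\tau_k^*$, so $\tau_k^*$ is not a tangle.

### Part (a)

Take $n=2$, $m=1$ and $K=5t/2$. Then $k=\frac32(t+1)$, so $K=\frac53k-\frac52$. The values of $\psi_j(\zeta)$ are as follows.

| | $\zeta=0$ | $\frac12$ | $1$ | $\frac32$ | $2$ |
|---|---|---|---|---|---|
| $j=0$ | $0$ | $\frac32$ | $3$ | $\frac92$ | $3$ |
| $j=1$ | $1$ | $\frac52$ | $3$ | $\frac72$ | $2$ |
| $j=2$ | $2$ | $\frac72$ | $3$ | $\frac52$ | $1$ |
| $j=3$ | $3$ | $\frac92$ | $3$ | $\frac32$ | $0$ |

By Lemma 8, the only types occurring in $S_K(X)$ are
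$$(0,0),\quad(0,\tfrac12),\quad(1,0),\quad(2,0)$$
and their inverses. Let $\tau$ consist of the members of $S_K(X)$ of the four displayed types. This is an orientation.

If the supports of three members cover $Z$, then two of them have type $(0,\frac12)$. The third has at most two heavy sets. By $(\ast)$, the three supports do not cover $X$. So $\tau$ is a tangle.

### Part (b)

Take $n=3q+1$, $m=2q$ and $K=\frac12(7q+3)t$. Then $k=\frac12(5q+1)t+O_q(1)$ and $\Delta=3t+1$. Hence $K=\frac75k+\frac4{15}\Delta-O_q(1)$.

Let $\tau$ be the orientation of $S_K(X)$ consisting of the separations with $j\le1$. Suppose the supports of three members cover $X$. By $(\ast)$, all three have $j=1$. One of the supports contains at least $q+1$ vertices of $Z$, so that member has $\frac12(q+1)\le\zeta\le3q+1$.

The function $\psi_1$ is concave, and since $q\ge3$,
$$\psi_1\bigl(\tfrac{q+1}2\bigr)=\tfrac{7q+3}2,\qquad\psi_1(3q+1)=4q\ge\tfrac{7q+3}2.$$
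By Lemma 8 that member has order at least $K$, a contradiction. So $\tau$ is a tangle.

### Part (d)

Take $n=m=3q+2$, $K=(4q+3)t$ and $k=n(t+1)+1$. Then $\Delta=3t+1$ and $K=\frac43k+\frac19\Delta-O_q(1)$. Again let $\tau$ consist of the members of $S_K(X)$ with $j\le1$.

A violation of (P1) or (P2) gives three members of $\tau$ with sum at least $1$. By $(\ast)$, all three have $j=1$. One of them has $\zeta\ge n/3=q+\frac23$, and hence $\zeta\ge q+1$, because $2\zeta$ is an integer. Here $\psi_1(\zeta)=n+\zeta\ge4q+3$, so that member has order at least $K$. This contradiction shows that $\tau$ is a regular profile.

Let $g_1,g_2,g_3$ be the indicator functions of $L_1\cup W_1\cup U$, $L_2\cup W_2$ and $L_3\cup W_3$. They have order at most $n(t+1)<k\le K$, and their shifts $1_{A_i}$ lie in $\tau$. So they lie in $\tau_k^*$. But $g_3=1-(g_1\vee g_2)$, which violates (P2). ∎

## 7. Tangles of the edge set

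Let $E(v)$ be the set of edges at $v$. Following [1, §4.2], a separation $h$ of $E$ has order
$$|h|_E=\sum_{v\in X\cup Y}\min\{h(E(v)),\ d(v)-h(E(v))\}.$$
Its shifts $h^\blacktriangleleft$ on $X$ and $h^\blacktriangleright$ on $Y$ are defined as before, by comparing $h(E(v))$ with $d(v)/2$. Tangles on $E$ are defined by the same covering condition.

**Theorem 9.** *If $\tau$ is a tangle of order $K\ge\frac32k$ on $X$, then $\{h:|h|_E<k,\ h^\blacktriangleleft\in\tau\}$ is a tangle of order $k$ on $E$. The factor $\frac32$ is optimal over all bipartite graphs.*

*Proof.* Write $f=h^\blacktriangleleft$ and $g=h^\blacktriangleright$. As in (1),
$$|h|_E=\sum_{e=xy\in E}\bigl(\delta(f(x),h(e))+\delta(h(e),g(y))\bigr).\tag{8}$$
The number $\delta(a,b)$ is the probability that independent bits with means $a$ and $b$ differ, so $\delta$ satisfies the triangle inequality. The term of $xy$ in (8) is therefore at least $\delta(f(x),g(y))$. Hence $|f|\le c(f,g)\le|h|_E$, and the set in the theorem is an orientation.

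Suppose the supports of three members $h_1,h_2,h_3$ cover $E$. Let $Z\subseteq X$ be the set on which all three $h_i^\blacktriangleleft$ vanish, and let $D=d(Z)$. One of the $h_i$, call it $h$, is positive on at least $D/3$ of the edges at $Z$. Each of these edges contributes at least $1$ to (8), so $D\le3|h|_E$.

With $f,g$ as above, put $f'=f+\frac12 1_Z$. Each edge at $Z$ contributes $\frac12$ to $c(f',g)$. Each other edge contributes at most its term in (8). Thus
$$|f'|\le c(f',g)\le\tfrac12D+|h|_E-\tfrac13D\le\tfrac32|h|_E<K.$$
The supports of $f$ and $1-f'$ cover $X$, so $f'\in\tau$. But the supports of $f'$ and the other two shifts cover $X$, a contradiction.

For optimality, take the star from Section 6 with its tangle of order $3t/2$. Split $E$ into three sets of $t$ edges. Their indicator functions have order $t$ and shift $0$ on $X$, so the conclusion fails for $k=t+\frac12$. ∎
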